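\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\Me}{\mathcal M^{\mathrm e}}
\newcommand{\Xf}{X_{\mathrm f}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Moishezon manifolds and algebraic reduction\\ in tropical geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a compact tropical manifold of maximal algebraic dimension is projective if it has no boundary or has dimension at most two, and that there are non-projective examples in every higher dimension. The main step is an abundance theorem: on a compact tropical manifold without boundary, the sum of the canonical divisor and any effective Cartier divisor defines a fibration by compact integral affine manifolds. It follows that every such manifold has an algebraic reduction, which was previously known for tori.
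\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A compact complex manifold is called Moishezon if the transcendence degree of its field of meromorphic functions equals its dimension. Smooth Moishezon surfaces are projective by a theorem of Chow and Kodaira \cite{CK}. From dimension three on there are non-projective Moishezon manifolds, and all of them contain rational curves \cite{VP}. This paper determines what happens in tropical geometry.

Tropical manifolds are polyhedral spaces built from Bergman fans of matroids, possibly with a boundary at infinity. They always carry many rational functions, since piecewise affine functions can be extended freely \cite[Section 4]{JRS}. Kawaguchi and Yamaki \cite{KY} therefore introduced the semifield $\Me(X)$ of those rational functions whose divisor is a difference of effective Cartier divisors. Its transcendence degree is the \emph{algebraic dimension} $a(X)$. They proved that $a(X)\le\dim X$. For a real torus with an integral structure they showed that $\Me(X)$ comes from a maximal abelian quotient, so that a torus with $a(X)=\dim X$ is a tropical abelian variety \cite[Theorem 1.4, Corollary 1.5]{KY}. The point left open in their comparison with complex geometry is the existence of non-algebraic Moishezon manifolds.

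We call $X$ \emph{projective} if the regular sections of a line bundle embed it faithfully into a tropical projective space, see Definition \ref{def:projective}.

\begin{thm}\label{thm:moishezon}
Let $X$ be a compact connected tropical manifold of dimension $n$ with $a(X)=n$. If $X$ has no boundary, or if $n\le2$, then $X$ is projective. For every $n\ge3$ there is such a manifold which is not projective.
\end{thm}

The non-projective examples are toric and easy to describe. The content of the theorem lies in the two positive statements. The first is a special case of the following result, which extends the reduction theorem of Kawaguchi and Yamaki from tori to all compact tropical manifolds without boundary.

\begin{thm}\label{thm:reduction}
Let $X$ be a compact connected tropical manifold of dimension $n$ without boundary. There are $f_1,\dots,f_m\in\Me(X)$ such that the non-empty fibres of $(f_1,\dots,f_m)\colon X\to\R^m$ are compact connected integral affine manifolds of dimension $n-a(X)$. A rational function belongs to $\Me(X)$ if and only if it is constant on these fibres.
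\end{thm}

We obtain this map from the canonical divisor $K$ of Mikhalkin \cite{Mi}. Locally, $K$ is cut out by the support function of a matroid polytope. For realisable matroids this reflects the description of the log canonical model of a hyperplane arrangement in \cite{HKT}. We prove the following form of abundance.

\begin{thm}\label{thm:abundance}
Let $X$ be a compact connected tropical manifold without boundary and let $D$ be an effective Cartier divisor. Then $X$ has an affine foliation with compact leaves along which the local equations of $K+D$ are affine. The leaves are the fibres of a map $X\to\TP^m$ given by regular sections of a multiple of $K+D$. If the leaves are points, this map can be chosen to be a faithful embedding.
\end{thm}

For the proof, we use $K+D$ to cut $X$ into integral affine manifolds with locally convex boundary. Proposition \ref{prop:soul} describes these pieces. It resembles the soul theorem \cite{CG}, but there is no parallel metric, and we do not assume that the affine structures are complete. Integrality takes the place of completeness: wherever an integral affine function decreases, it does so at a definite rate. The sections are then built one piece at a time, using a convex version of an extension lemma of Jell, Rau and Shaw \cite[Section 4]{JRS}.

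Section \ref{sec:surfaces} adapts the argument to surfaces with boundary. Section \ref{sec:examples} contains the non-projective examples and some consequences, including a criterion for projectivity which involves only one point of $X$.

\section{Preliminaries}

We write $\T=\R\cup\{-\infty\}$; the paper \cite{KY} uses the opposite sign. A \emph{tropical polynomial} $\Phi$ on $\R^r$ is a maximum of finitely many affine functions with integral slopes. Its \emph{cells} are the closures of the loci on which a given set of terms is exactly the set of maximal ones. We use three elementary facts.
\begin{itemize}
\item[(P1)] For a cell $\tau$, let $\lambda_\tau$ be the average of the terms which are maximal on $\tau$. Then $\Phi\ge\lambda_\tau$, with equality exactly on $\tau$.
\item[(P2)] A relatively open convex set on which $\Phi$ is affine lies in the relative interior of one cell.
\item[(P3)] The cells of a sum $\Phi+\Psi$ of tropical polynomials subdivide those of $\Phi$.
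\end{itemize}

\subsection{Tropical manifolds and divisors}

Let $M$ be a loopless matroid on a set $E$. Its \emph{Bergman fan} $B\subset\R^E/\R\mathbf 1$ consists of the $w$ for which every element of $E$ lies in a basis of maximal $w$-weight. It is the support of a unimodular fan of dimension $\rk M-1$, whose cones are spanned by the indicator vectors $e_H$ of the members of chains of flats \cite{AK}. The tangent fan at $w$ is the Bergman fan of the matroid formed by the bases of maximal $w$-weight. The vectors $e_H$ with $\rk H=1$ add up to zero and span the linear hull of $B$. Hence $B$ spans its linear hull positively.

A \emph{tropical manifold} $X$ is a second countable Hausdorff space with charts onto open subsets of spaces $\T^s\times B$ and integral affine transition maps. The \emph{sedentarity} of a point is the number of its coordinates which equal $-\infty$. The points of positive sedentarity form the \emph{boundary}, and the remaining points form the dense open set $\Xf$.

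Following \cite{KY}, a continuous function with values in $\T$ is \emph{regular} if locally, on each sedentarity stratum of a chart, it is a tropical polynomial or identically $-\infty$. A \emph{rational function} is a real function on $\Xf$ which near each point of $X$ is a difference of regular functions. A \emph{Cartier divisor} is given by rational functions $\varphi_i$ on the members of an open cover, whose differences are real valued and locally integral affine on the overlaps. It is \emph{effective} if the $\varphi_i$ are regular. A rational function $f$ defines a \emph{regular section} of $D$ if $D+\dv f$ is effective.

\begin{defn}
A \emph{potential} $\varphi$ on $X$ consists of a cover of $X$ by charts $U_i$ and of tropical polynomials $\varphi_i$ on the sets $U_i\cap\Xf$ whose differences are locally integral affine.
\end{defn}

Every effective Cartier divisor gives a potential. If $X$ has no boundary, the two notions agree.

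\subsection{Algebraic dimension and projectivity}

Let $X$ be compact and connected. A rational function $f$ lies in $\Me(X)$ if $D+\dv f$ is effective for some effective Cartier divisor $D$. Functions $f_1,\dots,f_d$ are \emph{tropically algebraically dependent} if they map $\Xf$ into the corner locus of a tropical polynomial on $\R^d$. The number $a(X)$ is the largest size of an independent subset of $\Me(X)$.

The set $\Xf$ is covered by finitely many rational polyhedra on which all $f_j$ are affine, and a finite union of rational hyperplanes is a corner locus. Therefore $f_1,\dots,f_d$ are independent if and only if their differentials are linearly independent on one of these polyhedra.

\begin{defn}\label{def:projective}
Regular sections $f_0,\dots,f_m$ of a Cartier divisor $(\varphi_i)$ define the map
\[
(\varphi_i+f_0:\dots:\varphi_i+f_m)\colon X\to\TP^m,
\]
provided that the entries are never all equal to $-\infty$. This map is a \emph{faithful embedding} if it is injective and, on each polyhedron of $\Xf$ on which it is affine, identifies the lattice of tangent vectors with a saturated sublattice. We call $X$ \emph{projective} if it has a faithful embedding.
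\end{defn}

\subsection{The canonical divisor}

For a loopless matroid $M$ and a fixed $i_0\in E$, put
\[
h_M(w)=\max_{I\text{ a basis}}\ \sum_{i\in I}w_i-(\rk M)\,w_{i_0}.
\]
This is a tropical polynomial on $\R^E/\R\mathbf 1$. By the definition of the Bergman fan, $B$ is a union of cells of $h_M$. On a chart $\T^s\times B$ we regard $h_M$ as a function of the second factor.

\begin{lemma}\label{lem:canonical}
The functions $h_M$ are the local equations of an effective Cartier divisor $K$ on $X$.
\end{lemma}

\begin{proof}
We compute the weights of the Weil divisor of $h_M$, as defined in \cite{AR}. A cone of codimension one in $B$ comes from a chain with a single gap $H'\subset H''$, where $\rk H''=\rk H'+2$. Its $v$ adjacent facets correspond to the intermediate flats $H_1,\dots,H_v$, and $\sum_a e_{H_a}=e_{H''}+(v-1)e_{H'}$ in $\Z^E$. A function $f$ which is linear on the cones has the weight
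\begin{equation}\label{eq:weight}
\sum_a f(e_{H_a})-f(e_{H''})-(v-1)f(e_{H'})
\end{equation}
along this cone. By the greedy algorithm, $h_M$ is linear on the cones, and $h_M(e_H)=\rk H$ up to a linear function on $\R^E$. Its weight is thus $v-2$, which does not depend on the chart.

It remains to see that a rational function $f$ with zero Weil divisor is locally integral affine on $\Xf$. Passing to a tangent fan, we may assume that $f$ is a homogeneous function on $B$. It is linear on each cone, and all the numbers \eqref{eq:weight} vanish. Choose integers $c_i$ with $\sum_{i\in H}c_i=f(e_H)$ for the flats of rank one. Induction on the rank gives the same identity for all flats, including $E$. So $f$ is the restriction of the linear function $\sum_i c_iw_i$.

Finally, the functions $h_M$ are real valued along the boundary, and so are their differences.
\end{proof}

\subsection{The cells of an adjoint potential}\label{sec:cells}

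A potential $\varphi$ is \emph{adjoint} if it is the sum of $K$ and another potential. In a chart it is then the restriction of a tropical polynomial $\Phi=h_M+\Psi$. By (P3), the set $\Xf$ is locally a union of cells of $\Phi$. Their tangent cones at a point $x\in\Xf$ form a fan $\Sigma_x$, whose smallest cone is a linear space. We call $x$ a \emph{vertex} if this space is zero.

By (P2), the interiors of the $n$-dimensional cells are the local components of the set of points near which $X$ is an affine space and $\varphi$ is affine. The other cells are faces of these. Hence $\Sigma_x$ depends neither on the chart nor on $\Phi$.

\begin{defn}
An \emph{integral affine manifold with convex boundary} of dimension $j$ is a Hausdorff space with charts onto open subsets of $j$-dimensional rational polyhedra in $\R^j$ and integral affine transition maps.
\end{defn}

The pairs $(x,\tau)$ with $\tau\in\Sigma_x$ and $\dim\tau=j$ form such a manifold, with charts given by the $j$-dimensional cells of $\Phi$. We call its connected components the \emph{$j$-cells of $\varphi$}. Each maps properly to $\Xf$. Their interiors map injectively and partition $\Xf$, and the boundary of a cell maps to cells of smaller dimension. A cell of $\varphi$ need not be simply connected. For example, $X$ is a single cell if it is an integral affine manifold and $\varphi=0$.

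\section{Integral affine manifolds with convex boundary}

Throughout this section $S$ is a connected integral affine manifold with convex boundary, of dimension $j$.

\begin{defn}
We call $S$ \emph{tame} if it has a complete continuous Riemannian metric for which every tangent cone is generated by integral vectors of length at most one.
\end{defn}

A compact $S$ is tame, and covering spaces of tame manifolds are tame. We write $d$ for the distance. Closed balls are compact.

\begin{lemma}\label{lem:descent}
Let $z$ be an integral affine function on a tame $S$. Let $A$ be either $S$ or a component of a set $\{z\le t\}$, and suppose that $z\ge0$ on $A$. Then for every $y\in A$ there is a local minimum $y'\in A$ of $z$ with $d(y,y')\le2z(y)$.
\end{lemma}

\begin{proof}
As in Ekeland's variational principle, let $y'$ minimise $z+\frac12d(y,\cdot)$ on the closed set $A$. Then $d(y,y')\le2z(y)$. If $y'$ is not a local minimum of $z$, then $dz(v)<0$ for one of the integral generators $v$ of its tangent cone. Hence $dz(v)\le-1$. Moving in the direction $v$ stays in $A$ and decreases $z+\frac12d(y,\cdot)$, a contradiction.
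\end{proof}

\begin{lemma}\label{lem:proper}
Let $z$ be an integral affine function on a tame $S$. Suppose that $\{z\le0\}$ has a compact component $F$ on which $z=0$. Then $d(y,F)\le2z(y)$ for all $y\in S$. In particular, $z$ is non-negative and proper.
\end{lemma}

\begin{proof}
For $t\ge0$ let $A_t$ be the component of $\{z\le t\}$ containing $F$. Call $t$ \emph{good} if $A_t$ is compact and contains no local minimum of $z$ outside $F$. The good numbers form an interval containing $0$. If $t$ is good, then $z\ge0$ on $A_t$, and Lemma \ref{lem:descent} gives the required inequality on $A_t$. Since $S=\bigcup_tA_t$, it suffices to show that every $t$ is good.

We use the following remark. If a convex subset $N$ of a chart meets $A_t$, then $N\cap\{z\le t\}\subset A_t$, and no point of $N\cap\{z>t\}$ is a local minimum.

Suppose that $t$ is good. Cover $A_t$ by finitely many open sets which meet $A_t$ and have compact convex closures. By the remark, $z>t$ on the frontier of their union. So $z>t+\varepsilon$ there for some $\varepsilon>0$, and $A_{t+\varepsilon}$ lies in the union. It is therefore compact, and its local minima lie in $A_t$. Thus $t+\varepsilon$ is good.

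Suppose now that $T>0$ and that all $t<T$ are good. The closure $A$ of $\bigcup_{t<T}A_t$ lies within distance $2T$ of $F$, so it is compact. Let $N$ be a convex open set meeting $A$. Each point of $N$ with $z<T$ lies in some $A_t$ with $t<T$, and each point of $N$ with $z=T$ is a limit of such points. Hence $A$ is open in $\{z\le T\}$, which gives $A=A_T$. Moreover, no point of $A$ with $z=T$ is a local minimum. So $T$ is good.
\end{proof}

We need the local-to-global convexity principle in the form proved by Bjorndahl and Karshon \cite{BK}. Let $w$ be a proper continuous map from a connected Hausdorff space $Y$ to $\R^q$. Suppose that each point has an open neighbourhood $U$ such that $w\colon U\to w(U)$ is open and any two points of $U$ are joined in $U$ by a path which $w$ maps monotonically onto a segment. Then $w(Y)$ is convex, $w\colon Y\to w(Y)$ is open, and the fibres of $w$ are connected.

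A \emph{minimal face} of $S$ is a connected submanifold $F$ without boundary, closed in $S$, along which the lineality space of the tangent cone of $S$ is the tangent space of $F$. If $S$ is compact, it has a minimal face: take a component of the set where the dimension of the lineality space is smallest.

\begin{prop}\label{prop:soul}
Let $S$ be tame, with a compact minimal face $F$ of dimension $k$. Then there are a covering $\widehat S\to S$, a closed convex set $P\subset\R^{j-k}$, and a proper surjective integral affine map $w\colon\widehat S\to P$ with the following properties.
\begin{itemize}
\item[\rm(1)] The set $P$ is locally a rational polyhedron and contains no line. The map $w$ has connected fibres and is locally the projection $\R^k\times P\to P$.
\item[\rm(2)] The fibres of $w$ project to the leaves of a foliation of $S$. The group $\pi_1(S)$ acts on $P$ by integral affine maps, and the functions on $S$ which are constant on the leaves correspond to the invariant functions on $P$.
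\item[\rm(3)] If $S$ is compact, then $P$ is a polytope.
\item[\rm(4)] If $k=0$, then $\widehat S$ is the universal cover and $w$ is an isomorphism.
\end{itemize}
\end{prop}

\begin{proof}
Choose a developing map from the universal cover of $S$ to $\R^j$ which sends a point above $F$ to $0$. Let $L$ be the tangent space of $F$ at this point. The tangent cone modulo $L$ is a pointed rational cone $C$ of full dimension in $\R^j/L$. The group $\pi_1(F)$ permutes the primitive generators of its rays, so a subgroup of finite index acts trivially on $\R^j/L$. Let $\widehat S$ be the covering defined by the image of this subgroup in $\pi_1(S)$. The developing map induces an integral affine map $w\colon\widehat S\to\R^j/L$, and $F$ has a compact lift $\widehat F$ on which $w=0$.

Let $\lambda$ be an integral linear form which is positive on $C\setminus\{0\}$. Then $\widehat F$ is a component of $\{\lambda\circ w\le0\}$. By Lemma \ref{lem:proper}, the function $\lambda\circ w$ is non-negative and proper. Hence $w$ is proper.

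Let $O$ be the union of those components of fibres of $w$ along which every tangent cone contains $L$. It contains $\widehat F$. We show that it is open and closed.

A component $\Lambda\subset O$ is compact and is open in its fibre. Choose a compact neighbourhood $N$ which meets this fibre only in $\Lambda$ and on which all tangent cones contain $L$. For $y$ close to $\Lambda$, the value $w(y)$ is not taken on the frontier of $N$. So the component through $y$ stays in $N$, and $O$ is open.

Now let $y_i\in O$ converge to $y$. Identify a neighbourhood of $y$ with $Q\cap\Omega$, where $Q$ is a polyhedron and $\Omega$ an open ball. The convex set $(y_i+L)\cap\Omega\cap Q$ is open and closed in $(y_i+L)\cap\Omega$, so the two sets agree. In the limit, $(y+L)\cap\Omega$ lies in $Q$ and in $\overline O$. It follows that the whole component through $y$ lies in $\overline O$ and that its tangent cones contain $L$. So $O$ is closed, and $O=\widehat S$.

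Thus $w$ is locally a product projection onto a convex set. The convexity principle shows that $P=w(\widehat S)$ is convex and that $w$ is open onto $P$ with connected fibres. The set $P$ is closed because $w$ is proper. It contains no line because $\lambda$ is non-negative and proper on it. This proves (1) and (4).

Since $P$ contains no line, $L$ is the intersection of the directions of all facets of the universal cover. It is therefore preserved by the holonomy of $S$, and (2) follows.

For (3), consider the volume of $P\cap(2p-P)$ as a function of $p\in P$. It is invariant under $\pi_1(S)$. It is bounded on compact sets, since $\lambda\le2\lambda(p)$ on $P\cap(2p-P)$. If $S$ is compact, it is therefore bounded on $P$. But it tends to infinity along any ray in the interior of $P$. So $P$ is bounded, and hence a polytope.
\end{proof}

\section{Abundance and algebraic reduction}\label{sec:abundance}

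This section contains the proofs of Theorems \ref{thm:abundance} and \ref{thm:reduction}. Here $X$ is compact, connected and without boundary, and $\varphi$ is the adjoint potential of $K+D$.

\subsection{The foliation}

An \emph{affine foliation} of $X$ is a foliation which near each point is given, in the tangent fan $B$, by the translates of a rational linear space $L$ with $B+L=B$. Its leaves are integral affine manifolds.

\begin{prop}\label{prop:foliation}
There is an affine foliation of $X$ which induces the foliation of Proposition \ref{prop:soul} on every cell of $\varphi$. Each leaf is compact, lies in the interior of one cell, and has finite holonomy.
\end{prop}

\begin{proof}
Every cell $S$ is compact, so Proposition \ref{prop:soul} gives a map $w\colon\widehat S\to P$ onto a polytope. For a face $P'$ of $P$, the compact set $w^{-1}(P')$ is a finite covering of another cell $S'$. The directions of its facets intersect exactly in the direction of the fibres of $w$. As seen in the proof of Proposition \ref{prop:soul}(2), this property characterises the foliation of $S'$. So all cones of $\Sigma_x$ are foliated by the translates of one subspace $L$ of the smallest cone. This defines the affine foliation. Its leaves are images of fibres of the maps $w$.

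The holonomy group of the leaf through $x$ permutes the maximal cones of $\Sigma_x$. A loop which fixes such a cone $\sigma$ lifts to a loop in the corresponding cell. It therefore acts on $\sigma/L$ through the finite group of affine automorphisms of the polytope of that cell. Hence the holonomy group is finite.
\end{proof}

Let $F$ be a leaf with holonomy group $G$. The proof of Reeb's local stability theorem uses only a finite cover of $F$ by product charts, so it applies here. It shows that $F$ has arbitrarily small saturated neighbourhoods with leaf space $W/G$, where $W$ is an invariant neighbourhood of $0$ in $B/L$. The group $G$ acts by integral linear maps. We identify functions near $F$ which are constant on the leaves with invariant functions on $W$.

One such function is $\nu(y)=\max_{\gamma\in G}\|\gamma y\|_\infty$, where the norm is taken in lattice coordinates. For small $\varepsilon>0$, the \emph{bump function} $\beta=\max(0,\varepsilon-\nu)$ extends by zero to $X$. If $u$ is a rational function near the support of $\beta$, then for large $N$ the function
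\begin{equation}\label{eq:clamp}
\max\bigl(-N\beta,\ \min(u,N\beta)\bigr)
\end{equation}
extends by zero to a rational function on $X$ which equals $u$ near $F$.

\subsection{Convex functions on cells}

A continuous function $g$ on $\Xf$ is \emph{cellwise convex} if its pull-back to every cell of $\varphi$ is locally a tropical polynomial. The next lemma is local, and it also holds at points of $\Xf$ when $X$ has a boundary.

\begin{lemma}\label{lem:convexify}
If $g$ is cellwise convex near $x$, then $N\varphi+g$ is regular near $x$ for all large integers $N$.
\end{lemma}

\begin{proof}
We may assume that $x=0$ and that $\Phi$ and $g$ are homogeneous. Let $\sigma\in\Sigma_x$ be maximal. Let $a$ be a term of $g|_\sigma$, extended to an integral linear function on the ambient space. We claim that $N(\Phi-\lambda_\sigma)+g-a\ge0$ on $B$ for large $N$.

Subdivide $B$ into finitely many cones on which $\Phi$ and $g$ are linear. It suffices to check the claim on their generators. If a generator lies in $\sigma$, then $g\ge a$ there. Otherwise $\Phi-\lambda_\sigma$ is positive there, by (P1). This proves the claim.

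Hence $N\Phi+g=\max_{\sigma,a}(N\lambda_\sigma+a)$ on $B$. The right hand side has integral slopes for sufficiently divisible $N$. Adding further copies of $\Phi$ preserves regularity.
\end{proof}

For a facet $\tau$ of a rational polyhedron $P$, let $\ell_\tau$ be the affine function with primitive integral slope which vanishes on $\tau$ and is non-negative on $P$. The following construction is the one used in \cite[Section 4]{JRS} to extend rational functions.

\begin{lemma}\label{lem:extend}
Let $P$ be a rational polyhedron of positive dimension which contains no line. Let $g$ be a bounded continuous function on $\partial P$ which is a tropical polynomial on each facet. Then $g$ extends to a tropical polynomial on $P$.
\end{lemma}

\begin{proof}
Let $a$ be a term of $g|_\tau$, extended to an integral affine function. We claim that $a-N\ell_\tau\le g$ on $\partial P$ for large $N$. Divide $\partial P$ into finitely many polyhedra on which $g$ is affine. The inequality holds at their vertices, because either $\ell_\tau>0$ or the vertex lies in $\tau$. Along a recession direction $v$ of one of them, $g$ is constant. If $d\ell_\tau(v)>0$, then $a-N\ell_\tau$ decreases along $v$ for large $N$. Otherwise $v$ is a recession direction of $\tau$, and $da(v)\le0$ since $a$ is bounded above on $\tau$. This proves the claim, and $\max_{\tau,a}(a-N\ell_\tau)$ is the extension.
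\end{proof}

For $c>0$ and a large integer $N$ we also use the tropical polynomial
\begin{equation}\label{eq:bend}
b_{\tau,c}=-\min\bigl(c,\ \ell_\tau,\ N\ell_{\tau'}\ (\tau'\ne\tau)\bigr).
\end{equation}
It is bounded on $P$ and vanishes on $\partial P$. Away from the other facets it bends along $\{\ell_\tau=c\}$.

\begin{prop}\label{prop:local}
Let $F$ be a leaf and let $f$ be a rational function which is constant on the leaves. There are an integer $N>0$ and a rational function $g$ such that $\psi=N\varphi+g$ is a potential and $\psi+f$ is regular near $F$.
\end{prop}

\begin{proof}
\emph{Step 1: a potential which bends in all directions transverse to $F$.}
Let $S$ be the cell whose interior contains $F$, let $P$ be its polytope, and let $p\in P$ be a point corresponding to $F$. If $P$ is a point, put $g_1=0$. Otherwise take $\sum_\tau b_{\tau,\ell_\tau(p)}$ and add up its translates under the finite image of $\pi_1(S)$. The result is invariant and convex, and it vanishes on $\partial P$. It is not affine on any segment having $p$ in its interior, since the $d\ell_\tau$ span the dual space.

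This defines a function $g_1$ on $S$. Set $g_1=0$ on all other cells of dimension at most $\dim S$. We extend $g_1$ over the remaining cells in order of increasing dimension. At each stage it induces an invariant function on the boundary of the polytope of the cell, which is a tropical polynomial on each facet. We apply Lemma \ref{lem:extend} and take the maximum of the finitely many translates of the extension. In the end $g_1$ is cellwise convex and constant on the leaves.

By Lemma \ref{lem:convexify} and compactness, $N_1\varphi+g_1$ is a potential for some $N_1$. Then $\psi_1=(N_1+1)\varphi+g_1$ is adjoint. At $x\in F$, the smallest cone of its fan is contained in the tangent space of $S$, and $g_1$ is affine on it. So it lies in the tangent space $L$ of $F$, and it equals $L$ by (P2).

\emph{Step 2: a local equation along $F$.}
By (P1), a positive multiple of $\psi_1$ has a local equation $\mu_x\ge0$ at $x$ which vanishes exactly on $F$. Continuation along loops in $F$ produces other non-negative local equations. They differ from $\mu_x$ by integral linear functions which are bounded below by $-\mu_x$ on the tangent fan $B$. There are finitely many of these, because $B$ spans its linear hull positively. The sum $\mu$ of all continuations is defined on a neighbourhood of $F$. It is a local equation of a multiple of $\psi_1$. As a function on $W$ it is homogeneous and positive outside $0$.

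\emph{Step 3: the modification near $F$.}
Write $f$ near $x$ as a difference of tropical polynomials, and compose with an integral linear projection with kernel $L$. This gives $f=f(x)+\Psi_1-\Psi_2$ near $0\in B/L$, with homogeneous tropical polynomials $\Psi_1,\Psi_2$. Put $\Psi=\sum_{\gamma\in G}\Psi_2\circ\gamma$. Both $\Psi$ and $\Psi+f$ are regular near $F$.

Choose $N_2$ with $N_2\mu\ge\Psi+\nu$. For small $\varepsilon>0$, replace the local equation $N_2\mu$ by $\max(N_2\mu,\Psi+\varepsilon)$. This changes it only on $\{\nu<\varepsilon\}$, so we obtain a potential of the form $\psi=N\varphi+g$. Its local equation near $F$ is $\Psi+\varepsilon$, and so $\psi+f$ is regular there.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:abundance}]
We use the foliation of Proposition \ref{prop:foliation}. Its leaves lie in cells, so $\varphi$ is affine along them. Let $f_1,\dots,f_m$ be rational functions which are constant on the leaves. By compactness, a finite sum $\psi$ of potentials from Proposition \ref{prop:local} makes every $\psi+f_i$ regular on all of $X$. Thus
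\begin{equation}\label{eq:sections}
0,f_1,\dots,f_m\ \text{ are regular sections of an effective divisor equivalent to }N(K+D).
\end{equation}
It remains to find finitely many such functions which separate the leaves.

Near a leaf $F$ we use the max filters of \cite{CIMP}. Let $q$ be the dimension of the ambient space of $B/L$. Choose $q|G|^2$ integral linear forms $u$, any $q$ of which are linearly independent, and consider the invariant functions $\max_{\gamma\in G}u(\gamma y)$. Suppose that all of them agree at $y$ and $y'$. Each $u$ then vanishes on one of the $|G|^2$ vectors $\gamma y-\gamma'y'$. One of these vectors is annihilated by $q$ of the forms, so it is zero. Hence these functions separate the leaves near $F$. We make them global by \eqref{eq:clamp}.

Finitely many such neighbourhoods cover $X$. The pairs of points which do not lie in a common one form a compact set, and finitely many bump functions separate all these pairs. If the leaves are points, we include the coordinates of each chart among the local functions. The embedding is then faithful.
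\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Choose an effective $D$ for which the dimension $k$ of the leaves is as small as possible. Let $D'$ be another effective Cartier divisor, and let $F'$ be a leaf for $K+D+D'$. By (P3), it lies in the interior of a cell $S$ of $K+D$. The covering $\widehat S$ is compact, so the lifts of $F'$ are compact affine manifolds without boundary. By the maximum principle, $w$ is constant on each of them. So $F'$ lies in a leaf for $K+D$. Since $\dim F'\ge k$, the two foliations coincide. In particular, the local equations of $D'$ are affine along the leaves.

It follows that every $f\in\Me(X)$ is affine on the leaves, and hence constant on them. The converse is \eqref{eq:sections}. The differentials of such functions span a space of dimension at most $n-k$. This bound is attained by the functions constructed in the previous proof, because they separate the leaves. Hence $a(X)=n-k$.
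\end{proof}

If $a(X)=n$, the leaves for this choice of $D$ are points. So Theorem \ref{thm:abundance} gives Theorem \ref{thm:moishezon} for manifolds without boundary.

\section{Surfaces with boundary}\label{sec:surfaces}

Now $X$ is a compact connected tropical surface. The points of sedentarity two are called \emph{corners}; there are finitely many. We say that a continuous function on $\Xf$ has \emph{finitely many pieces} if $\Xf$ is covered by finitely many rational polyhedra on which it is integral affine.

Near a point of sedentarity one, $X$ is $\T\times B$ with $B$ of dimension one. Let $(t,y)$ be the coordinates, with the point at $(-\infty,0)$. After shrinking the chart, any function with finitely many pieces, and any local equation of a potential, has the form
\begin{equation}\label{eq:end}
kt+u(y),\qquad k\in\Z,
\end{equation}
where $u$ is affine on each ray of $B$. We call $\{y=0\}$ the \emph{central ray} of the point.

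\begin{lemma}\label{lem:convexify2}
Let $\varphi$ be an adjoint potential, and let $g$ be cellwise convex with finitely many pieces. Then $N\varphi+g$ is a potential for large $N$.
\end{lemma}

\begin{proof}
By compactness the statement is local on $X$. At points of $\Xf$ it is Lemma \ref{lem:convexify}. At a point of sedentarity one it follows from \eqref{eq:end} and Lemma \ref{lem:convexify}, applied on the central ray. Near a corner, $\Xf$ is a quadrant. The finitely many edges across which $g$ fails to be convex are edges across which $\varphi$ is strictly convex. So $N\varphi+g$ is convex on the quadrant for large $N$, and hence is a tropical polynomial.
\end{proof}

\begin{lemma}\label{lem:polyhedra}
If $a(X)=2$, there is an adjoint potential all of whose cells are polyhedra containing no line.
\end{lemma}

\begin{proof}
Choose independent $f_1,f_2\in\Me(X)$ and a potential $\psi$ such that $\psi+f_1$ and $\psi+f_2$ are potentials. Choose a point $x$ near which $X$ is a plane, the $f_i$ are affine, and $df_1,df_2$ are independent. The adjoint potential
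\[
\varphi=K+\max\bigl(\psi,\ \psi+f_1-f_1(x),\ \psi+f_2-f_2(x)\bigr)
\]
has a vertex at $x$.

Each cell of $\varphi$ is covered by finitely many polyhedra, coming from a finite atlas of $X$. After shrinking the charts, the transition maps have finitely many linear parts. Gluing the Euclidean metrics by a partition of unity on $X$ and rescaling shows that the cells are tame.

Let $S$ be a $2$-cell with a vertex. By Proposition \ref{prop:soul}(4), its universal cover is a closed convex set $P\subset\R^2$ containing no line. Every edge of $P$ ends in a vertex, so every $2$-cell which meets $S$ in $\Xf$ has a vertex too. Since $\Xf$ is connected, all $2$-cells have vertices, and all $1$-cells are segments or rays. This argument applies to any adjoint potential with a vertex.

The set $P$ may have infinitely many edges, as in Example \ref{ex:cusp}. Consider the invariant convex function $\delta=-\inf_e\ell_e$, where $e$ runs through the edges of $P$. The local minima of $\ell_e$ are the points of $e$, so $\ell_e(y)\ge\frac12d(y,e)$ by Lemma \ref{lem:descent}. For fixed $y$, only finitely many of the numbers $\ell_e(y)$ therefore lie below a given bound.

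Let $Q\subset P$ be a lift of one of the polyhedra covering $S$. The slopes of $\ell_e$ along integral generators of the recession cone of $Q$ form a vector of non-negative integers. By Dickson's lemma, there is a finite set of edges such that each of these vectors dominates the vector of an edge $e'$ in the set. Comparing values at the vertices of $Q$, we see that all but finitely many $\ell_e$ dominate one of these $\ell_{e'}$ on $Q$. So $\delta$ has finitely many pieces on $S$.

The functions $\delta$ vanish on the boundaries of the $2$-cells, so they combine to a cellwise convex function on $\Xf$. By Lemma \ref{lem:convexify2}, the sum $N\varphi+\delta$ is an adjoint potential for large $N$, and it still has a vertex. The interior of one of its $2$-cells is the image of a convex open set in $P$ on which $\delta=-\ell_e$. A deck transformation preserving this set preserves $e$. It then fixes a point of $e$, so it is trivial. Thus the new $2$-cells are simply connected. By Proposition \ref{prop:soul}(4) they are convex sets containing no line, and they have finitely many edges.
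\end{proof}

\begin{lemma}\label{lem:coordinates}
There are rational functions $f_1,\dots,f_m$ which extend continuously to maps $X\to\T$, are regular near the corners, and define an injective map $X\to\T^m$ satisfying the lattice condition of Definition \ref{def:projective}.
\end{lemma}

\begin{proof}
In a chart with sedentary coordinates $t_i$ and finite coordinates $y$, the function
\[
\beta=\max\bigl(0,\ \varepsilon-\max(0,\|y\|_\infty,t_i+N)\bigr)
\]
is a bump function with arbitrarily small support. It is constant near the corners. As in the proof of Theorem \ref{thm:abundance}, it therefore suffices to embed a neighbourhood of each point. The finite coordinates are made global by \eqref{eq:clamp}, which settles the points of $\Xf$.

Take a finite cover by charts $U_i$, each relatively compact in a larger chart, and bump functions $\beta_i$ supported in $U_i$ with no common zero. Let $s_i$ be the sum of the sedentary coordinates of $U_i$. The differences $s_i-s_j$ are bounded on the overlaps. For large $N$, put
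\[
\rho(x)=\min_{i\,:\,x\in U_i}\bigl(s_i(x)-N\beta_i(x)\bigr).
\]
The $i$-th term is not minimal near the frontier of $U_i$, so $\rho$ is a rational function. Near a point of sedentarity one we have $\rho=t+u(y)$, and $(\rho,y)$ is the required local embedding.

Near a corner we have $\rho=t_1+t_2$ up to a constant, and we may assume that $t_1,t_2<0$. Put $p=\max(t_1,2t_2)$ and $q=\max(2t_1,t_2)$. For large $N$, the functions $\min(0,p+N)$ and $\min(0,q+N)$ extend by zero to $X$. The corner is the only point with $p=-\infty$. Elsewhere, $(t_1,t_2)$ equals $(p,\rho-p)$ if $q=2p$, equals $(\rho-q,q)$ if $p=2q$, and equals $(p,q)$ otherwise. So $(\rho,p,q)$ is the required local embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moishezon} for $n\le2$]
The case of a curve $X$ follows by restriction from the surface $X\times\TP^1$, so let $n=2$. Take $\varphi$ from Lemma \ref{lem:polyhedra}, and let $f$ be one of the functions from Lemma \ref{lem:coordinates}. We claim that for every $x\in X$ there is a potential $\psi$ such that $\psi+f$ is a tropical polynomial near $x$.

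At a corner we can take $\psi=0$. For $x\in\Xf$ we repeat the proof of Proposition \ref{prop:local} with $F=\{x\}$. All groups are now trivial. Lemma \ref{lem:extend} applies because the functions \eqref{eq:bend} are bounded, and Lemma \ref{lem:convexify2} replaces Lemma \ref{lem:convexify}.

Let $x$ have sedentarity one, with central ray $R$. It suffices to find an adjoint potential for which the end of $R$ lies in a $1$-cell. Indeed, $f$ is then affine on the cells near $x$ by \eqref{eq:end}, and Lemma \ref{lem:convexify} applies along $R$. If $\varphi$ is not such a potential, the end of $R$ lies in the interior of a $2$-cell $P$. There are two cases.
\begin{itemize}
\item If some $\ell_e$ takes a constant value $c$ on $R$, put $g=b_{e,c}$.
\item Otherwise all $\ell_e$ increase along $R$. Let $u$ be a non-zero integral affine function vanishing on $R$, and put $z=1+\sum_e\ell_e$. Choose an integer $C$ with $|u|\le Cz$ on $P$, and put $g=\max\bigl(|u|-Cz,\ \max_e(-N\ell_e)\bigr)$.
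\end{itemize}
In both cases $g$ is convex and vanishes on $\partial P$, and for large $N$ it bends along the end of $R$. Extend it by zero and add a large multiple of $\varphi$. By Lemma \ref{lem:convexify2} this gives the adjoint potential we need, and the claim follows.

By compactness, there is a single potential $\psi$ such that all $\psi+f_i$ are potentials. We turn it into a Cartier divisor with real valued local equations. Near a point of sedentarity one, subtract the term $kt$ in \eqref{eq:end}. Near a corner, subtract a linear function so that the smallest exponent of each of $t_1,t_2$ becomes zero. The local equation then extends continuously and is finite except possibly at the corner. Replace it by its maximum with $-N$. For large $N$ this changes it only in a neighbourhood of the corner on which all $f_i$ are regular, and which we may assume to meet no other chart.

The new local equations are real valued and regular, and they define a Cartier divisor. The functions $\psi+f_i$ are regular near the corners as sums of regular functions. They are regular at points of sedentarity one because they are tropical polynomials of the form \eqref{eq:end} with $k\ge0$. So $0,f_1,\dots,f_m$ are regular sections, and they define a faithful embedding.
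\end{proof}

\section{Corollaries and examples}\label{sec:examples}

We first complete the proof of Theorem \ref{thm:moishezon} and then record two consequences of Theorem \ref{thm:abundance}.

\subsection{Non-projective Moishezon manifolds}

There are complete unimodular fans in $\R^3$ which admit no strictly convex support function \cite[Section 2.3]{Oda}. Products with the fan of $\mathbb P^1$ give such fans in every dimension $n\ge3$.

\begin{prop}
Let $X$ be the tropical toric variety of such a fan in $\R^n$. Then $a(X)=n$, and no map $X\to\TP^m$ given by regular sections is injective.
\end{prop}

\begin{proof}
The space $X$ is a compact tropical manifold with $\Xf=\R^n$ and one chart $\T^n$ for each maximal cone. The divisor of a coordinate function is a difference of effective boundary divisors. So $a(X)=n$.

Let $f_0,\dots,f_m$ be regular sections of $(\varphi_i)$ which define a map. Add $\max_jf_j$ to every $\varphi_i$ and subtract it from every $f_j$. Then the $\varphi_i$ are real valued and regular, and $f_j\le0$. On $\R^n$ the divisor has a single convex equation $\varphi$. Near the point of sedentarity $n$ belonging to a maximal cone $\sigma$, it equals a linear function $m_\sigma$ plus a constant. So the recession function of $\varphi$ is a convex support function on the fan, with pieces $m_\sigma$. It is not strictly convex. Hence $m_\sigma=m_{\sigma'}$ for two maximal cones sharing a wall $\tau$.

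Let $C\cong\TP^1$ be the boundary curve belonging to $\tau$. Near a point of $C$, a local equation of the divisor is $\varphi-m$ up to a constant, where $m$ is linear and agrees with $m_\sigma$ on $\tau$. It follows that $\varphi-m_\sigma$ is a local equation along all of $C$. Its restriction to $C$ is convex and bounded, so it is constant. Each $f_j|_C$ is then either identically $-\infty$ or convex and bounded above, and so it is constant as well. Thus the map contracts $C$.
\end{proof}

\subsection{The canonical fibration}

\begin{cor}\label{cor:point}
Let $X$ be a compact connected tropical manifold without boundary. Suppose that the tangent fan at one point is not invariant under any non-zero translation. Then the regular sections of a multiple of $K$ embed $X$ faithfully.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:abundance} with $D=0$. The leaf through the given point has dimension zero, and all leaves have the same dimension.
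\end{proof}

\begin{cor}
A compact connected tropical surface without boundary is of exactly one of the following kinds.
\begin{itemize}
\item[\rm(1)] It is an integral affine surface, and $K=0$.
\item[\rm(2)] A multiple of $K$ maps it onto a graph, and all fibres are circles.
\item[\rm(3)] A multiple of $K$ embeds it faithfully.
\end{itemize}
\end{cor}

\begin{proof}
The cases correspond to leaves of dimension two, one and zero for $D=0$. They exclude each other because a regular section of a multiple of $K$ is convex on every leaf, and hence constant on it.
\end{proof}

The last example shows that compactness cannot be dropped from Proposition \ref{prop:soul}(3), and why the cells have to be subdivided in Lemma \ref{lem:polyhedra}.

\begin{example}\label{ex:cusp}
Let $P\subset\R^2$ be the convex hull of the points $(i,i^2)$ with $i\in\Z$. The map $(x,y)\mapsto(x+1,\,y+2x+1)$ generates a free action of $\Z$ on $P$. The quotient is a tame half-open annulus with one vertex and one edge. The function $\delta$ from the proof of Lemma \ref{lem:polyhedra} is
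\[
\delta(x,y)=\max_{i\in\Z}\bigl((2i+1)x-i(i+1)\bigr)-y.
\]
It bends along the vertical rays above the vertices, and so it cuts the annulus open into a half-strip.
\end{example}

\end{document}
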